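\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\cH}{{\cal H}}
\newcommand{\cG}{{\cal G}}
\newcommand{\sK}{{\sf K}}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{The Factorizable Metric Ansatz with Moving D3-Branes:\\
All-Order Solution and First Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We test the factorizable metric ansatz of string cosmology directly in ten dimensions. We consider spatially flat Friedmann universes in warped type IIB compactifications, with time-dependent moduli and smooth distributions of moving, backreacting D3-branes. Using variables in which no inverse power of the warp function occurs, we solve the nonlinear field equations as a formal series to all orders in the gradient expansion, at arbitrary warping. The ansatz turns out to give the exact two-derivative action. We also obtain the complete four-derivative action of these cosmologies in terms of Green's functions of the unwarped Calabi-Yau metric.
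\end{abstract}

\maketitle

\section{Introduction}

In brane inflation, the position of a D3-brane in a warped compactification is treated as a 4-dimensional scalar field~\cite{KKLMMT}. Its action is usually found by making the parameters of the static solution~\cite{GKP} depend on spacetime. This amounts to the factorizable ansatz
\begin{equation}
ds^2=\tilde h^{-1/2}g_{\mu\nu}(x)dx^\mu dx^\nu+\tilde h^{1/2}\tilde g_{mn}dy^mdy^n\ ,
\label{ansatz}
\end{equation}
where $\tilde g_{mn}$ is a Calabi-Yau metric and $\tilde h$ is the static warp function at the instantaneous values of the moduli. Such a metric does not in general solve the field equations, and the procedure was questioned by de Alwis~\cite{deAlwis}. Kanno and Soda~\cite{KS} examined the analogous ansatz in the 5-dimensional Randall-Sundrum model. They solved the bulk equations to first order in gradients and confirmed the two-derivative action. They left open the case of higher codimension, which is the one needed in string theory.

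Several parts of the 10-dimensional problem have since been understood. The volume modulus $c$ enters as an additive constant in $\tilde h$, not as a rescaling of $\tilde g_{mn}$~\cite{GM,KU}. Kodama and Uzawa~\cite{KU} observed that most 4-dimensional solutions have no exact lift of the form (\ref{ansatz}). Koyama, Koyama and Arroja~\cite{KKA} treated the volume modulus to first order in gradients, and left moving branes for later work. Nonlinear wave solutions for that modulus were found in Ref.~\cite{FTUD}. For backreacting mobile D3-branes~\cite{CFMU} and general metric moduli~\cite{FM}, the kinetic terms were derived by solving the constraints linearized about a static vacuum. The K\"ahler potential is also known from supersymmetry~\cite{Martucci}. These results do not tell us whether a finite motion of the branes is compatible with the nonlinear 10-dimensional equations, or what the first correction to the action is.

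In this paper, we answer both questions for spatially flat Friedmann universes with smooth sources. We show that there is no obstruction at any order of the gradient expansion: solutions of the two-derivative theory extend to formal solutions of all the 10-dimensional equations. We then compute the four-derivative action, Eq.~(\ref{main}), including the flux, the non-universal moduli and the backreaction of the branes. We never expand in the strength of the warping or in the displacement of the moduli. To our knowledge, both results are new. The two-derivative action is recovered along the way.

Two known ideas enter the method. The first is to describe branes as null dust in one more dimension, as was done for D-particles in flat space~\cite{BBPT,OY}. The second is to arrange the equations as a triangular system of Poisson equations with the zero modes projected out, as was done for time-independent perturbations of flux vacua~\cite{GMS,HLSS}.

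We proceed as follows. Section II specifies the model and rewrites its action. Section III solves the equations for the massive fields order by order. Section IV shows that the remaining equations follow from an effective action, and evaluates that action through four derivatives. We conclude in Sec.~V.

\section{How to treat moving branes in ten dimensions?}

We consider type IIB supergravity on a compact Calabi-Yau threefold $M$ with $b_1=0$ and an orientifold involution. We work on the covering space, where the two-form potentials are odd and the other fields are even. All mode decompositions are restricted to the appropriate parity. We treat two classes of models.
\begin{itemize}
\item[(A)] There is imaginary self-dual three-form flux, and it gives masses to the axio-dilaton $\tau=\tau_1+i\tau_2$ and to all complex structure moduli. The K\"ahler moduli stay massless~\cite{GKP}. We assume $h^{1,1}_-=0$.
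\item[(B)] There is no three-form flux. We set the two-form potentials to zero and $\tau$ to a constant, which is a consistent truncation. All metric moduli are massless.
\end{itemize}
Formulas are written for (A). Those for (B) follow by deleting the form fields and the variations of $\tau$.

We use the following standard facts~\cite{Besse,TT}. The Ricci-flat metrics on $M$ modulo diffeomorphisms locally form a smooth family. Its tangent directions are the constant rescaling and the transverse traceless (TT) zero modes of the Lichnerowicz operator $\Delta_L$. Moreover, every symmetric tensor is uniquely the sum of a TT tensor, a pure trace and a Lie derivative of the metric.

The branes are described by finitely many layers. Each layer is a smooth density on $M$, transported by a time-dependent diffeomorphism $Y$. We write $\int d\mu$ for the sum over branes, a single D3-brane having weight $2\kappa^2T_3$. Layers of negative tension and charge stand in for the orientifold sources. The total charge of branes and flux is zero.

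The most general configuration invariant under translations and rotations of ${\bm x}\in{\mathbb R}^3$ has
\begin{equation}
ds^2=h^{-1/2}d{\bm x}^2+h^{1/2}ds_7^2\ ,\qquad
\tilde F_5=-(1+*_{10})\,dA\wedge d^3x\ .
\label{general}
\end{equation}
Here $ds_7^2$, $h$, $A$, $\tau$ and the three-forms ${\bm H}=H_3$ and ${\bm F}=F_3-\tau_1H_3$ are arbitrary fields on the 7-dimensional space with coordinates $(t,y^m)$. We take the one-form $A$ to be globally defined. This sets the conserved momenta of the four-form axions to zero. Self-duality is solved by (\ref{general}), and the remaining equations follow from the standard reduction of the action on the three flat directions,
\begin{eqnarray}
S&=&\int d^7x\sqrt{-g_7}\left[h^{1/2}\left(R_7-\frac{|\partial\tau|^2}{2\tau_2^2}\right)-\frac{h^{3/2}}{2}|dA|^2
-\frac{h^{-1/2}}{2}\left(\tau_2|{\bm H}|^2+\frac{|{\bm F}|^2}{\tau_2}\right)\right]\nonumber\\
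&&+\int A\wedge{\bm H}\wedge{\bm F}-\int d\mu\int\left(h^{-1/2}\sqrt{-ds_7^2}+A\right)\ .
\label{S7}
\end{eqnarray}
We have dropped the overall factor $\int d^3x/2\kappa^2$. Inner products of forms are defined by $\alpha\wedge*\alpha'=(\alpha\cdot\alpha')\,{\rm vol}$, and the orientation is $dt\wedge{\rm vol}_M$.

The powers of $h$ in (\ref{S7}) are what makes strong warping difficult. They can be removed by introducing an auxiliary coordinate $z$, on which nothing depends, and the metric $ds_8^2=ds_7^2+h(dz+A)^2$. We parameterize its 36 components as
\begin{equation}
ds_8^2=e^\nu\left(f\,dz^2-2\Omega\,dz\,dt+w\,dt^2\right)+\gamma_{mn}(e^m+\beta^mdz)(e^n+\beta^ndz)\ ,
\label{g8}
\end{equation}
where $e^m=dy^m+U^mdt$ and $\Omega=\sqrt{1+fw}$. In terms of these variables, $h=e^\nu f+|\beta|^2$, $hA=\beta_me^m-e^\nu\Omega\,dt$, and
\begin{equation}
ds^2=h^{-1/2}\left[d{\bm x}^2-(e^\nu\Omega\,dt-\beta_me^m)^2\right]+h^{1/2}\left[\gamma_{mn}e^me^n+e^\nu w\,dt^2\right]\ .
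\label{g10}
\end{equation}
This is only a change of variables. The factorizable form corresponds to $\nu=w=\beta=0$ with $\gamma_{mn}$ Ricci flat. We now rewrite the gravitational, three-form and brane parts of (\ref{S7}) in turn.

The $R_7$ and $|dA|^2$ terms combine into $\sqrt{-g_8}R_8$, up to a divergence. Let $r,s\in\{z,t\}$, and let $g_{rs}=e^\nu\hat g_{rs}$ be the first block of (\ref{g8}). Then $\det\hat g=-1$ and $(\hat g^{tt},\hat g^{zt},\hat g^{zz})=-(f,\Omega,w)$. Define
\begin{equation}
D_t=\partial_t-\pounds_U\ ,\quad D_z=-\pounds_\beta\ ,\quad
\sK_r=\tfrac12\gamma^{-1}D_r\gamma\ ,\quad K_r=\tr\sK_r\ ,\quad {\sf L}_m=\tfrac12g^{-1}\partial_mg\ ,
\end{equation}
where $\pounds$ is the Lie derivative on $M$. Up to a divergence, the Kaluza-Klein decomposition with unrestricted $y$ dependence~\cite{Cho} reads
\begin{equation}
R_8=R(\gamma)+\hat R(g)+\tfrac12e^{-2\nu}|D_t\beta|^2+g^{rs}\left(K_rK_s-\tr\sK_r\sK_s\right)
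+\gamma^{mn}\left(\tr{\sf L}_m\tr{\sf L}_n-\tr{\sf L}_m{\sf L}_n\right) .
\end{equation}
Here $\hat R(g)$ is the scalar curvature of $g_{rs}$ with $\partial_r$ replaced by $D_r$. The last term equals $\frac12(|\nabla\nu|^2+|\nabla\Omega|^2-\nabla f\cdot\nabla w)$, and
\begin{equation}
e^\nu\hat R(g)=-D_r\left(D_s\hat g^{rs}+\hat g^{rs}D_s\nu\right)+Q\ ,\qquad
Q=\frac{D_tf\,D_zw-D_zf\,D_tw}{2\Omega}\ .
\end{equation}
Since $\sqrt\gamma\,(D_r+K_r)V^r$ is a divergence, the Lagrangian of gravity and $\tau$ becomes $\sqrt\gamma$ times
\begin{eqnarray}
{\cal L}_g&=&e^\nu\left[R(\gamma)+\tfrac12|\nabla\nu|^2-\frac{|\nabla\tau|^2}{2\tau_2^2}+\tfrac12|\nabla\Omega|^2-\tfrac12\nabla f\cdot\nabla w\right]\nonumber\\
&&+\tfrac12e^{-\nu}|D_t\beta|^2+\hat g^{rs}P_{rs}+K_rD_s\hat g^{rs}+Q\ ,
\label{Lg}\\
P_{rs}&=&K_rK_s-\tr\sK_r\sK_s+K_{(r}D_{s)}\nu-\frac{{\rm Re}\,(D_r\tau D_s\bar\tau)}{2\tau_2^2}\ .
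\end{eqnarray}

The three-form terms of (\ref{S7}), including the Chern-Simons term, are the stationary value of
\begin{equation}
-\frac12\int d^7x\sqrt{-g_8}\,\tau_2\,|dz\wedge{\bm H}+{\bm X}|_8^2+\int{\bm X}\wedge{\bm F}
\end{equation}
with respect to an auxiliary 7-dimensional four-form ${\bm X}$. Indeed, for ${\bm X}=A\wedge{\bm H}+{\bm X}'$ the square is $h^{-1}|{\bm H}|^2+|{\bm X}'|^2$, and eliminating ${\bm X}'$ produces the $|{\bm F}|^2$ term. In the basis $(dt,e^m)$ we write
\begin{equation}
{\bm H}=H+dt\wedge E\ ,\quad{\bm F}=F+dt\wedge E'\ ,\quad{\bm X}=\Phi+dt\wedge\tilde\Lambda\ ,\quad
\tilde\Lambda=\Lambda-\tfrac12wH\ .
\end{equation}
In the basis $(dz,dt,e^m+\beta^mdz)$, the form $dz\wedge{\bm H}+{\bm X}$ has the components $\tilde H=H-\iota_\beta\Phi$ along $dz$, $\tilde\Lambda$ along $dt$, and $E+\iota_\beta\tilde\Lambda$ along $dz\wedge dt$. Its purely internal part is $\Phi$. Hence
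\begin{equation}
{\cal L}_G=\tau_2\left[\tfrac12w|\tilde H|^2+\Omega\,\tilde H\cdot\tilde\Lambda+\tfrac12f|\tilde\Lambda|^2
+\tfrac12e^{-\nu}|E+\iota_\beta\tilde\Lambda|^2-\tfrac12e^\nu|\Phi|^2\right]-\tilde\Lambda\cdot*F+\Phi\cdot*E'\ .
\label{LG}
\end{equation}
From here on, $d$, $*$ and all inner products refer to $(M,\gamma)$.

Finally, the brane term of (\ref{S7}) is $\int d\mu\int\zeta\,dt$, where $\zeta=dz/dt$ is chosen to make the worldline null in (\ref{g8}). With $v=\partial_tY+U$, it is the small root of
\begin{equation}
f\zeta^2-2\Omega\zeta+w+e^{-\nu}|v+\beta\zeta|^2=0\ .
\label{null}
\end{equation}
Writing $\int_M$ for $\int d^6y\sqrt\gamma$, we arrive at the exact action
\begin{equation}
S=\int dt\,L\ ,\qquad L=\int_M({\cal L}_g+{\cal L}_G)+\int d\mu\,\zeta\ .
\label{L}
\end{equation}

\section{Gradient Expansion at Arbitrary Warping}

We let the moduli depend on time through $\epsilon t$ and assign the leading orders
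\begin{equation}
\gamma,\ \nu,\ \tau,\ f,\ H,\ F,\ \mu=O(1)\ ,\qquad
\partial_t,\ U,\ \beta,\ E,\ E',\ \Phi=O(\epsilon)\ ,\qquad w,\ \Lambda=O(\epsilon^2)\ .
\end{equation}
The $l$th order correction to a field carries a further factor $\epsilon^{2l}$. Equation (\ref{L}) then splits as $L=L_0+L_2+L_4+\cdots$, and every $L_{2l}$ is polynomial in $f$. The first two terms are
\begin{eqnarray}
L_0&=&\int_Me^\nu\left[R(\gamma)+\tfrac12|\nabla\nu|^2-\frac{|\nabla\tau|^2}{2\tau_2^2}\right]\ ,
\label{L0}\\
L_2&=&\int_M\Big[-\tfrac12e^\nu\nabla f\cdot\nabla w-fP_{tt}-2P_{zt}-K_tD_tf+\Lambda\cdot(\tau_2H-*F)+\tfrac12w\,H\cdot*F\nonumber\\
&&\qquad+\tfrac12\tau_2\left(e^{-\nu}|E|^2-e^\nu|\Phi|^2\right)+\Phi\cdot*E'\Big]+\tfrac12\int d\mu\left(w+e^{-\nu}v^2\right)\ .
\label{L2}
\end{eqnarray}

Let us separate the moduli from the other fields. Let $\tilde g(u)$ be the family of unit-volume Ricci-flat metrics along the massless directions, and put $\gamma_0=a^2(t)\,\tilde g(u(t))$. There is a unique vector $U_0$, linear in $du/dt$, such that
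\begin{equation}
(\partial_t-\pounds_{U_0})\gamma_0=2\cH\gamma_0+2\sigma\ ,\qquad\cH=\dot a/a\ ,
\end{equation}
with $\sigma$ a TT zero mode. A dot will denote $\partial_t-\pounds_{U_0}$. Along any given history, $U_0$ can be set to zero by a choice of coordinates on $M$. We impose
\begin{eqnarray}
&&\gamma=(1+2\psi)\gamma_0+\chi\ ,\qquad\nabla\cdot\beta=\nabla\cdot(U-U_0)=0\ ,\nonumber\\
&&\langle\psi\rangle=\langle\nu\rangle=\langle w\rangle=0\ ,\qquad\langle f\rangle=c(t)/a^4\ .
\label{slice}
\end{eqnarray}
Here $\langle\ \rangle$ is the average over $M$, and $\chi$ is TT and orthogonal to the massless zero modes. All these conditions refer to $\gamma_0$. We also write $H_3$ and $F_3$ as fixed closed forms plus the exterior derivatives of $B+dt\wedge B_t$ and $C+dt\wedge C_t$, and take $B,B_t,C,C_t$ to be coexact on $M$. A lapse $N(t)$ is included by $dt\to N\,dt$, and we display the formulas at $N=1$.

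The light variables are $q=(N,a,c,u,Y)$. We call everything else massive. In this section, $q(t)$ is arbitrary, and we make $S$ stationary under those variations of the massive fields which preserve the above conditions. The remaining equations are treated in Sec.~IV.

We denote by $\cG$ the inverse of the positive Hodge Laplacian of $\gamma_0$, and by $\cG_L$ the inverse of $\Delta_L=-\nabla^2+\cdots$ on TT tensors. Both are defined to annihilate zero modes, and $\cG_L$ includes the TT projection.

\subsection{Zeroth Order}

The term $L_0$ is stationary at $\gamma=\gamma_0$, $\nu=0$ and constant $\tau$. The other fields are determined by $L_2$. Its $\beta$ equation is $\nabla^m(\sK_{t\,mn}-K_t\gamma_{mn})=0$, which is solved by $U=U_0$. Varying $\Lambda$, $\Phi$, $B_t$ and $C_t$, and using the Bianchi identities, we find
\begin{equation}
*F=\tau_2H\ ,\qquad\tau_2\Phi=*E'\ ,\qquad dE=\dot H\ ,\qquad dE'=\dot F\ ,\qquad d*E=d*E'=0\ .
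\label{forms}
\end{equation}
The first equation says that $F-i\tau_2H$ is imaginary self-dual, so $H$ and $F$ are harmonic. The others fix $E$, $E'$ and $\Phi$ uniquely, because $\dot H$ and $\dot F$ are exact and $h^{1,1}_-=0$.

Since $P_{tt}=30\cH^2-|\sigma|^2$, the $w$ and $f$ equations give
\begin{equation}
f=\frac{c}{a^4}+\cG\rho\ ,\qquad w=2\,\cG|\sigma|^2\ ,\qquad\rho=\int d\mu\,\delta_Y+\tau_2|H|^2\ .
\label{fw}
\end{equation}
Here $|\sigma|^2=\sigma_{mn}\sigma^{mn}$, and $\delta_Y$ is the covariant delta function at $Y$.

A variation of $U$ induces $\delta\sK_{t\,mn}=-\nabla_{(m}\delta U_{n)}$, $\delta(D_tf)=-\delta U\cdot\nabla f$, $\delta E=-\iota_{\delta U}H$, $\delta E'=-\iota_{\delta U}F$ and $\delta v=\delta U$. Thus
\begin{eqnarray}
\delta L_2&=&\int_M\delta U\cdot\left[d^\dagger d\beta+j+2\sigma\cdot\nabla f-\nabla(\dot f+4\cH f)\right]\ ,\\
j_m&=&\int d\mu\,v_m\delta_Y-\tau_2\left(E\cdot\iota_mH+H\cdot\iota_m\Phi\right)\ .
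\end{eqnarray}
With $\Pi$ the projection onto divergence-free vectors, the solution is
\begin{equation}
\beta=-\cG\,\Pi\,(j+2\sigma\cdot\nabla f)\ .
\label{beta}
\end{equation}
Lastly, the $C$ and $B$ equations read
\begin{equation}
d\Lambda=\dot\Phi+\tfrac12dw\wedge H\ ,\qquad d*\Lambda=-(*E)^{\displaystyle\cdot}-\tfrac12dw\wedge*H\ .
\label{Lambda}
\end{equation}
Their right-hand sides are closed odd four-forms, and hence exact. They determine $\Lambda$ up to a harmonic form, which will be fixed at the next order.

Putting $f=\tilde h/a^4$ in (\ref{g10}), we see that the leading metric is (\ref{ansatz}), with $g_{\mu\nu}=a^2\eta_{\mu\nu}$ and $\langle\tilde h\rangle=c$. We assume that $c$ is large enough for $\tilde h$ to be positive. The ratio $\max\tilde h/\min\tilde h$ is arbitrary.

\subsection{First Order}

Write the correction to the axio-dilaton as $\tau_2(\varphi_1+i\varphi_2)$. The second-order expansion of (\ref{L0}) is
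\begin{equation}
L_0=\int_M\left[-\tfrac14\chi\cdot\Delta_L\chi-30|\nabla\psi|^2+\tfrac12|\nabla(\nu+10\psi)|^2-\tfrac12\sum_i|\nabla\varphi_i|^2\right]+O(\epsilon^6)\ ,
\label{quad}
\end{equation}
where the curvature term has contributed $20|\nabla\psi|^2+10\nabla\psi\cdot\nabla\nu$ in the scalar sector.

The sources come from varying (\ref{L2}) at the zeroth order solution. The branes and forms contribute $\frac12T^{mn}\delta\gamma_{mn}-\frac12T\nu+\sum_iJ_i\varphi_i$, where
\begin{eqnarray}
J_1&=&\tau_2\left(\Lambda\cdot*H-\Phi\cdot*E\right)\ ,\qquad
J_2=\tau_2\left(\Lambda\cdot H+\tfrac12|E|^2-\tfrac12|\Phi|^2\right)\ ,
\label{J}\\
T_{mn}&=&\int d\mu\,v_mv_n\delta_Y-\tau_2\left(2\iota_{(m}H\cdot\iota_{n)}\Lambda+\iota_mE\cdot\iota_nE-\iota_m\Phi\cdot\iota_n\Phi\right)+J_2\gamma_{mn}\ ,\\
T&=&T^m{}_m=\int d\mu\,v^2\delta_Y+\tau_2\left(|E|^2+|\Phi|^2\right)\ .
\end{eqnarray}
For the first four terms of (\ref{L2}), put $b_{mn}=\nabla_{(m}\beta_{n)}$. At zeroth order, $\sK_t=\cH+\sigma$, $\sK_z=-b$, $K_z=0$ and $P_{zt}=\sigma\cdot b$. Time and Lie derivatives of $\sigma$, $b$ and $\chi$ are always taken with one index up and one down. We use
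\begin{equation}
\delta\sK_r=\tfrac12D_r(\gamma^{-1}\delta\gamma)+[\sK_r,\gamma^{-1}\delta\gamma]\ .
\end{equation}
The commutators cancel in $P_{rs}$. Dropping divergences on $M$, the variation of these four terms is
\begin{eqnarray}
&&\int_M\Big[\tfrac12\chi^{mn}\nabla_mf\nabla_nw+\tr\left(f\sigma\dot\chi-\sigma\pounds_\beta\chi-b\dot\chi\right)
-\left(\tfrac12\nu+2\psi\right)\nabla f\cdot\nabla w-6\cH f\dot\nu\nonumber\\
&&\qquad-\left(60\cH f+6\dot f\right)\dot\psi-6\psi\left(30\cH^2f-f|\sigma|^2+6\cH\dot f+2\sigma\cdot b\right)\Big]\ .
\end{eqnarray}
Integrating by parts in time, with $(\sqrt\gamma)^{\displaystyle\cdot}=6\cH\sqrt\gamma$, we obtain in total
\begin{equation}
\delta L_2=\int_M\Big[\Theta\cdot\chi+6\Sigma\psi+\Xi\,(\nu+10\psi)+\sum_iJ_i\varphi_i\Big]\ ,
\label{lin}
\end{equation}
where
\begin{eqnarray}
\Theta_{mn}&=&\tfrac12T_{mn}+\tfrac12\nabla_{(m}f\nabla_{n)}w+\left[\dot b+\pounds_\beta\sigma-(f\sigma)^{\displaystyle\cdot}-6\cH f\sigma\right]_{mn}\ ,
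\label{Theta}\\
\Sigma&=&T+\ddot f-30\cH^2f+f|\sigma|^2-2\sigma\cdot b+\tfrac12\nabla f\cdot\nabla w\ ,
\label{Sigma}\\
\Xi&=&-\tfrac12T+6(\cH f)^{\displaystyle\cdot}+36\cH^2f-\tfrac12\nabla f\cdot\nabla w\ .
\label{Xi}
\end{eqnarray}
A term $6\cH b$ was omitted from $\Theta$, since it is orthogonal to TT tensors.

In case (A), the quadratic form (\ref{quad}) has a kernel ${\cal N}$. It consists of the constant $\varphi_i$ and the complex structure zero modes in $\chi$. The source (\ref{lin}) must vanish on ${\cal N}$:
\begin{equation}
\langle J_1\rangle=\langle J_2\rangle=0\ ,\qquad\int_M\Theta\cdot\chi=0\quad\mbox{for all complex structure zero modes }\chi\ .
\label{solv}
\end{equation}
These conditions determine the harmonic part of $\Lambda$. To see this, note that $\Lambda$ enters $L_2$ only as the Lagrange multiplier of $\tau_2H-*F$. Let ${\cal M}$ map an element of ${\cal N}$ to the harmonic part of the induced variation of $\tau_2H-*F$. Assumption (A) says that ${\cal M}$ has no kernel. Both ${\cal N}$ and the space of odd harmonic three-forms have dimension $2h^{2,1}_-+2$, so ${\cal M}$ is invertible. The harmonic part of $\Lambda$ enters (\ref{solv}) through the transpose of ${\cal M}$, and is therefore uniquely fixed. In case (B) there is no kernel and no such condition.

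Equations (\ref{quad}) and (\ref{lin}) now give
\begin{equation}
\chi=2\,\cG_L\Theta\ ,\qquad\psi=\tfrac1{10}\,\cG\Sigma\ ,\qquad\nu=-\cG(\Sigma+\Xi)\ ,\qquad\varphi_i=\cG J_i\ ,
\label{first}
\end{equation}
up to an element of ${\cal N}$. That element and the corrections to the other fields follow from the recursion below.

\subsection{Higher Orders}

Suppose that all massive fields are known through order $l-1$, except for the harmonic part of $\Lambda^{(l-1)}$. The $l$th order corrections first appear in the equations for $(\gamma,\nu,\tau)$ through $L_0$, and in the other equations through $L_2$. They appear linearly. The terms $L_4,L_6,\ldots$ contribute only lower order fields to these equations. Reading off from (\ref{L0}) and (\ref{L2}) which fields each equation contains, we can solve them in the following sequence.
\begin{enumerate}
\item The equations for $(\gamma,\nu,\tau)$ along ${\cal N}$ contain no $l$th order field. They fix the harmonic part of $\Lambda^{(l-1)}$ through the transpose of ${\cal M}$. The rest of these equations fix $(\chi,\psi,\nu,\varphi_i)^{(l)}$ modulo ${\cal N}$, by inversion of (\ref{quad}).
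\item The $\Lambda$ equation prescribes $(\tau_2H-*F)^{(l)}$. Its harmonic part fixes the component in ${\cal N}$ through ${\cal M}$. Its exact and coexact parts then fix $B^{(l)}$ and $C^{(l)}$.
\item The $\beta$ equation prescribes $d^\dagger dU^{(l)}$.
\item After $\Phi^{(l)}$ is eliminated by its algebraic equation, the $B_t$ and $C_t$ equations prescribe $d^\dagger dB_t^{(l)}$ and $d^\dagger dC_t^{(l)}$.
\item The $f$ equation prescribes $\nabla^2w^{(l)}$, and the $w$ equation prescribes $\nabla^2f^{(l)}$.
\item The $U$ equation prescribes $d^\dagger d\beta^{(l)}$.
\item The $C$ and $B$ equations prescribe $d\Lambda^{(l)}$ and $d*\Lambda^{(l)}$, leaving the harmonic part of $\Lambda^{(l)}$ free.
\end{enumerate}
At each step, the source contains only quantities already determined. Because the variations respect (\ref{slice}) and the gauge conditions on the potentials, each equation is projected onto a space on which its operator is invertible. These spaces are the functions of zero average, the divergence-free one-forms (recall that $b_1=0$), the exact or coexact forms, and the nonzero TT modes. After step 7, the induction hypothesis holds with $l$ replaced by $l+1$.

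Thus the massive fields are unique formal series, whose coefficients are smooth on $M$. Each coefficient depends on finitely many time derivatives of $q$ at the same instant. The only inverses used are $\cG$, $\cG_L$ and ${\cal M}^{-1}$, and none of them contains the warp function. In particular, every coefficient is a polynomial in $c$ and its time derivatives.

\section{Effective Action}

\subsection{Lifting to Ten Dimensions}

Let $S_{\rm eff}[q]=\int dt\,(L^{(2)}+L^{(4)}+\cdots)$ be the result of substituting the massive fields into (\ref{L}). If $q$ makes $S_{\rm eff}$ stationary, then by the chain rule $S$ is stationary under all variations that preserve the conditions of Sec.~III. We must show that imposing these conditions has lost no equation.

Take an arbitrary variation with compact support in time. We bring it to the allowed form by the following operations.
\begin{enumerate}
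\item A diffeomorphism of $M$ and a variation of $(a,u)$ bring $\delta\gamma$ to the form required by (\ref{slice}).
\item The transformation $z\to z+Z(t,y)$, which is the gauge symmetry of $A$, shifts $U$ by $-\nabla Z$. It restores the condition on $\nabla\cdot U$.
\item The diffeomorphism $t\to t+\theta(t,y)$ shifts $\beta$ by $-\nabla\theta$. It restores the condition on $\nabla\cdot\beta$.
\item Two-form gauge transformations remove the exact parts of $B,C$ and then those of $B_t,C_t$.
\item Variations of $N$ and $c$, and a shift $\delta A=\alpha(t)dt$, absorb the averages of $\delta\nu$, $\delta f$ and $\delta w$.
\end{enumerate}
Here $Z$ and $\theta$ count as $O(\epsilon)$. At leading order, no operation disturbs a condition restored earlier. The remainder is smaller by $\epsilon^2$ and is removed by iteration. All parameters are found by solving equations on $M$ at fixed time, so they also have compact support in time.

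The gauge transformations leave $S$ invariant. By (\ref{S7}), the shift of $A$ changes $S$ by $-\int\alpha\,dt$ times the total D3 charge, which is zero. Hence $S$ is stationary under every variation, and all the 10-dimensional equations hold.

The two-derivative Lagrangian is $L_2$ evaluated at zeroth order. The terms containing $w$ and $\Lambda$ cancel by (\ref{fw}) and (\ref{forms}), and $\int_M\sigma\cdot b=0$. Using $\int_Mf=a^2c$, we get
\begin{equation}
L^{(2)}=-6c\,\dot a^2-6a\,\dot a\,\dot c+\tfrac12\int d\mu\,v^2
+\int_M\left[f|\sigma|^2+\tfrac12\tau_2\left(|E|^2+|\Phi|^2\right)\right]\ .
\label{two}
\end{equation}
The same value is obtained by setting $w=\beta=\Lambda=0$ from the start. Therefore, the factorizable ansatz, with the vector $U_0$ and the fluxes (\ref{forms}), gives the exact two-derivative action. With a single K\"ahler modulus in case (A), we have $U_0=\sigma=E=\Phi=0$. Then (\ref{two}) is the familiar action
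\begin{equation}
\int d^4x\sqrt{-g}\left[c\,R(g)-\tfrac12\int d\mu\,\tilde g_{mn}\partial_\lambda Y^m\partial^\lambda Y^n\right]
\end{equation}
evaluated on $g_{\mu\nu}=a^2\eta_{\mu\nu}$.

It remains to solve the equations of $S_{\rm eff}$, starting from a solution $q_0$ of (\ref{two}). The equations of (\ref{two}) can be solved for the accelerations. Indeed, in terms of $v$ the kinetic matrix is block diagonal, the $(a,c)$ block is nondegenerate, and the $u$ block is positive for $f>0$. The brane equations carry the overall factor $d\mu$ to all orders, and we drop it.

Each correction to $q_0$ then obeys the linearization of these equations, with a known smooth source. By (\ref{fw}), the part of (\ref{two}) that depends on the branes is $\frac12\int d\mu\,[v^2+w(Y)]$, where $w$ does not depend on the branes. So each brane obeys its own equation, and the branes enter the other equations only through integrals of smooth functions. The linearized system is therefore a linear ordinary differential equation with bounded coefficients in each $C^k$ space of brane displacements. It is solvable on the whole time interval of $q_0$. The lapse constraint is preserved in time by reparameterization invariance. At an instant with $\dot a\neq0$, it can be satisfied order by order by adjusting $\dot c$.

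We have proved the following. {\it In the models (A) and (B), take any solution of the two-derivative theory (\ref{two}), including its Friedmann constraint, on a compact time interval. Suppose that $\tilde h>0$, that the maps $Y$ remain diffeomorphisms, and that $a$ is not constant. Then it is the leading term of a formal series in $\epsilon$ which solves all the 10-dimensional bulk and brane equations.}

\subsection{Four-Derivative Terms}

At order $\epsilon^4$ there are three contributions: the quadratic form (\ref{quad}), the source term (\ref{lin}), and $L_4$ evaluated at zeroth order. The corrections to $f,w,\beta,U$ and the forms do not contribute, because $L_2$ is stationary with respect to them. The correction in ${\cal N}$ drops out by (\ref{solv}).

Let us compute the three parts of $L_4$. In (\ref{Lg}), we use $\Omega=1+fw/2+\cdots$ and $K_z=0$, and note that $K_tD_z\Omega$ integrates to zero. This leaves
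\begin{equation}
L_4^{g}=\int_M\left[\tfrac18|\nabla(fw)|^2+\tfrac12|\dot\beta|^2+w\left(|b|^2-f\sigma\cdot b\right)+\tfrac12\beta\cdot(\dot w\nabla f-\dot f\nabla w)\right]\ ,
\end{equation}
where $\dot\beta$ is the derivative of the vector $\beta^m$. Equation (\ref{LG}) gives
\begin{equation}
L_4^{G}=\int_M\tau_2\left[\tfrac12f|\Lambda|^2-\tfrac18fw^2|H|^2-\left(\Lambda+\tfrac12wH\right)\cdot\iota_\beta\Phi+E\cdot\iota_\beta\left(\Lambda-\tfrac12wH\right)\right]\ .
\end{equation}
Iterating (\ref{null}) once from $\zeta=(v^2+w)/2$ gives
\begin{equation}
L_4^{\rm brane}=\int d\mu\left[\tfrac18f(v^4-w^2)+\tfrac12(v^2+w)\,v\cdot\beta\right]\ .
\end{equation}
The terms containing $w$ in the last two expressions add up to $\int_M(\frac12w\,j\cdot\beta-\frac18\rho fw^2)$. Also, $\rho=-\nabla^2f$ implies $\int_M[|\nabla(fw)|^2-\rho fw^2]=\int_Mf^2|\nabla w|^2$. Adding (\ref{quad}) and (\ref{lin}) evaluated on (\ref{first}), we obtain, up to a total time derivative,
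\begin{eqnarray}
L^{(4)}&=&\int d\mu\left[\tfrac18fv^4+\tfrac12v^2\,v\cdot\beta\right]\nonumber\\
&&+\int_M\Big[\tfrac12|\dot\beta|^2+\Theta\cdot\cG_L\Theta+\tfrac3{10}\,\Sigma\,\cG\Sigma-\tfrac12\,\Xi\,\cG\Xi+\tfrac12\sum_iJ_i\,\cG J_i\Big]\nonumber\\
&&+\int_M\tau_2\left[\tfrac12f|\Lambda|^2+E\cdot\iota_\beta\Lambda-\Lambda\cdot\iota_\beta\Phi\right]\nonumber\\
&&+\int_M\left[\tfrac18f^2|\nabla w|^2+w\left(|b|^2-f\sigma\cdot b+\tfrac12j\cdot\beta\right)+\tfrac12\beta\cdot(\dot w\nabla f-\dot f\nabla w)\right]\ .
\label{main}
\end{eqnarray}
Every quantity here is determined by the moduli through Eqs.~(\ref{forms})--(\ref{Lambda}) and (\ref{J})--(\ref{solv}). We have not used the equations of motion of the moduli. With a single K\"ahler modulus in case (A), the last line vanishes, $E=\Phi=0$, and $\Lambda$ is harmonic.

The factorizable ansatz yields only the first term of (\ref{main}), $\frac18\int d\mu\,fv^4$, which comes from the Dirac-Born-Infeld action. Two examples show the role of the other terms.

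First, as a check, consider two branes moving uniformly in flat ${\mathbb R}^6$, with $a=1$ and no flux. In Fourier space, their interaction carries the factor $e^{ik\cdot(Y_1-Y_2)}$, so any multiple of $k\cdot(v_1-v_2)$ is a total time derivative. We may thus give the two velocities the same component $v_\parallel$ along $k$. Put $x_i=|v_{i\perp}|^2$ and $p=v_{1\perp}\cdot v_{2\perp}$. In units of $2\mu_1\mu_2/k^2$, the first six terms of (\ref{main}) contribute, in order,
\begin{eqnarray}
&&\frac{(x_1+v_\parallel^2)^2+(x_2+v_\parallel^2)^2}{16}-\frac{p\,(x_1+x_2+2v_\parallel^2)}{4}+\frac{p\,v_\parallel^2}{2}
+\frac14\left(p^2-\frac{x_1x_2}{5}\right)\nonumber\\
&&\qquad+\frac{3x_1x_2}{10}-\frac{(x_1+v_\parallel^2)(x_2+v_\parallel^2)}{8}=\frac{(x_1+x_2-2p)^2}{16}\ .
\end{eqnarray}
The interaction is therefore $\frac18\mu_1\mu_2\,\cG(Y_1,Y_2)\,|v_1-v_2|^4$. This is the known velocity-dependent force between D-branes~\cite{DKPS}. The ansatz alone would give $v_1^4+v_2^4$ in place of $|v_1-v_2|^4$, so it fails at this order.

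Second, consider case (A) with one K\"ahler modulus. Let a brane of small weight $\mu$ move while the other sources are at rest. The $c$ equation of (\ref{two}) is $\ddot a=0$, and we may use it in $L^{(4)}$ at the cost of redefining $c$. The nonconstant part of the background $f$ scales as $a^{-4}$. Hence $\Sigma=-10\cH^2f$ and $\Xi=6\cH^2f$, up to constants on $M$. The quantities $\beta$, $\Theta$, $\Lambda$ and $J_i$ are $O(\mu)$. To first order in $\mu$, the second line of (\ref{main}) is thus
\begin{equation}
-6\cH^2\int_M(\cG f)\left[\tfrac12T+\delta\ddot f+6(\cH\,\delta f)^{\displaystyle\cdot}+6\cH^2\delta f\right]\ ,\qquad\delta f=\mu\,\cG\delta_Y\ .
\end{equation}
Since $\sqrt\gamma\,\cH^2\cG f\propto a^2$, integration by parts in time replaces the bracket by $\frac12T-4\cH^2\delta f$. The Lagrangian of the brane becomes
\begin{equation}
L_{\rm D3}=\mu\left[\tfrac12a^2|\dot Y|^2+\tfrac18\tilde h\,|\dot Y|^4-3\cH^2(\tilde\cG\tilde h)\,|\dot Y|^2+24\,\cH^4\,\tilde\cG^2\tilde h\right]_{y=Y}\ ,
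\label{probe}
\end{equation}
where $\tilde\cG$ and the norm refer to $\tilde g$, and $Y$ is the position in the coordinates fixed by (\ref{slice}). The last two terms are absent from the factorizable ansatz even for a probe. They arise because the cosmic expansion deforms the warped background in which the brane moves.

\section{Conclusion}

We have carried out in ten dimensions the test of the factorizable ansatz that Ref.~\cite{KS} performed in five. For flat Friedmann universes with moving, backreacting D3-branes, the gradient expansion can be solved to all orders at arbitrary warping. The ansatz gives the exact two-derivative action. The solutions of that action lift to ten dimensions as formal series, although in general they do not keep the form (\ref{ansatz}). The ansatz fails at four derivatives, where it must be replaced by Eq.~(\ref{main}).

Our results have three limitations. First, we have not proved that the series converges or that it approximates an exact solution. The coefficients grow with the warping, so a deeper throat requires slower motion. Second, the sources are smooth distributions, and seven-branes are not included. For pointlike sources, the self-interaction terms in (\ref{main}) diverge, and $\tilde h$ becomes negative near an orientifold plane. Both effects call for information beyond supergravity. Third, we have treated only homogeneous and isotropic universes with vanishing axion momenta, in the classical theory. Extending the construction to inhomogeneous perturbations and to the non-perturbative effects that stabilize the K\"ahler moduli remains open.

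\end{document}
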